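\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\uhp{\mathbb{H}}
\def\Sp{\mathrm{Sp}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sym{\mathrm{Sym}}
\def\tr{\mathsf{tr}}
\def\Ra{\mathsf{R}}
\def\Tf{\mathsf{T}}
\def\tmap{\mathsf{t}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{Spec}

\begin{document}
\title{Minimal Ramanujan systems for Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Movasati and Yau constructed $153$ meromorphic functions on the Siegel domain of genus two whose derivatives are polynomials in them up to a denominator. We show that ten algebraically independent functions suffice and that no denominator is needed. We then solve the problem in every genus $g$. The least number of generators of an algebra which contains the Siegel modular forms and is closed under differentiation is $2g^2+g$ for $g\le5$ and $2g^2+g+1$ for $g\ge 6$. There are $2g^2+g$ generators of positive integral weights, as in Ramanujan's equations, if and only if $g\le 3$.
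\end{abstract}
\maketitle

\section{Introduction}
Ramanujan's equations say that the polynomial ring $\C[E_2,E_4,E_6]$, which contains all modular forms for $\SL(2,\Z)$, is closed under differentiation. Analogous equations for theta constants were found by Ohyama \cite{Oh} in genus two and by Zudilin \cite{Zu} in every genus. Bertrand and Zudilin \cite{BZ} proved that the Siegel modular forms of genus $g$ and their derivatives generate a field of transcendence degree $2g^2+g$. For $g=2$ they also described a ring closed under differentiation with $40$ generators: the ten theta constants and their logarithmic derivatives. Movasati \cite{Mo} and Fonseca \cite{Fo} interpreted such equations as vector fields on a moduli space of enhanced abelian varieties.

Cao, Movasati and Yau \cite{CMY} made this geometry explicit for a subgroup $\Gamma\subset\Sp(4,\Z)$ of index six, which contains the principal congruence subgroup $\Gamma(2)$. Their main theorem \cite[Theorem 1.1]{CMY} gives $153$ meromorphic functions on the Siegel domain $\uhp_2$. Among them are five meromorphic modular forms $T_4,T_8,\dots,T_{20}$. The functions generate the coordinate ring $\mathcal A$ of an open subset of $\mathbb P^{6,8,10,3,3,3,3,1,1,1,1}$ over $\Q$, and their derivatives lie in $T_{20}^{-1}\mathcal A$. We remove the denominator and find the optimal number of functions.

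Let us call holomorphic functions $X_1,\dots,X_n$ on a non-empty connected open subset of $\uhp_g$ a \emph{Ramanujan system} for a congruence subgroup if $\C[X]$ is closed under all $\partial/\partial\tau_{jl}$ and contains all Siegel modular forms for that subgroup. Unless we say otherwise, modular forms are holomorphic, scalar valued and of integral weight. For $g=2$ we write $\tau=\left(\begin{smallmatrix}\tau_1&\tau_3\\ \tau_3&\tau_2\end{smallmatrix}\right)$, and $\mathcal H$ is the $\Sp(4,\Z)$-orbit of $\{\tau_3=0\}$.

\begin{theorem}\label{main1}
There are meromorphic functions $X_1,\dots,X_{10}$ on $\uhp_2$, holomorphic outside $\mathcal H$, with the following properties.
\begin{enumerate}
\item $\C[X]$ contains all Siegel modular forms for $\Gamma(2)$, hence those for $\Gamma$. It also contains $T_4,\dots,T_{20}$.
\item The $X_i$ are algebraically independent over $\C$.
\item Each $\frac1{2\pi i}\frac{\partial X_i}{\partial\tau_k}$ belongs to $\Q[X]$.
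\item No Ramanujan system of genus two has fewer than ten members.
\end{enumerate}
Moreover, the algebra $\mathcal A$ is itself closed under the three derivations,
\begin{equation}\label{eleven}
\mathcal A\cong\Q[x,y,u,v,z_1,\dots,z_7]/\langle xy-(xu+yv-1)^4\rangle,
\end{equation}
and its least number of generators is $11$.
\end{theorem}

We say that a Ramanujan system has \emph{weights} $w_1,\dots,w_n$ if, for $\deg X_i=w_i$, each $\partial X_i/\partial\tau_{jl}$ is a homogeneous polynomial of degree $w_i+2$ and each modular form of weight $k$ is a homogeneous polynomial of degree $gk$.

\begin{theorem}\label{main2}
Let $g\ge1$ and consider Ramanujan systems for $\Sp(2g,\Z)$.
\begin{enumerate}
\item The least number of members is $2g^2+g$ if $g\le5$, and $2g^2+g+1$ if $g\ge6$. For $g\ne4,5$ it is attained by functions meromorphic on all of $\uhp_g$.
\item A system with $2g^2+g$ members and positive integral weights exists if and only if $g\le3$. For $g=2$ there is one with ten members of weight $2$. For $g=3$ there is one with fifteen members of weight $1$ and six of weight $2$. Their differential equations have rational coefficients.
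\item For $g=4,5$ there are systems with $2g^2+g$ members and positive rational weights. In every such system the mean of the weights is less than $1$.
\end{enumerate}
\end{theorem}

The genus two system in (2) is quadratic, and we write it out in Theorem \ref{explicit}. The members of the systems in (2) are known functions. They are the components of the forms $\chi_{6,-2}$ and $\chi_{4,0,-1}$, through which Cl\'ery, Faber and van der Geer \cite{CFG2,CFG3} relate vector valued modular forms to invariant theory, and the logarithmic derivatives of their discriminants. The logarithmic derivative of $\chi_{10}$ is used as an analogue of $E_2$ in \cite{KPSW}, and derivatives of Igusa invariants are expressed by covariants in \cite{KPR}.

In \S\ref{s2} we recall the moduli space of enhanced abelian varieties and the behaviour of periods at its boundary. In \S\ref{s3} we show that the Gauss-Manin connection of a quintic is polynomial along the modular vector fields. This leads to Theorem \ref{main1} in \S\ref{s4}. The systems of Theorem \ref{main2}(2) are constructed in \S\ref{s5}. In \S\ref{s6} we treat arbitrary genus. The main step there is an inequality between the divisor of the Jacobian of a system and that of the product of the theta constants.

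\section{A geometric set up}\label{s2}
\subsection{Enhanced abelian varieties}
Vectors are rows, $\Sym_g$ is the space of symmetric $g\times g$ matrices, and $N=2g^2+g$. An \emph{enhancement} of a principally polarized abelian variety is a symplectic basis $(\alpha,\beta)=(\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g)$ of $H^1_{\rm dR}$ with all $\alpha_j$ holomorphic. By \cite{Fo}, enhanced varieties have a smooth quasi-affine fine moduli space $\Tf$ of dimension $N$ over $\Q$. For each $C\in\Sym_g$ there is a unique algebraic vector field $\Ra_C$ on $\Tf$ such that
\begin{equation}\label{GM}
\nabla_{\Ra_C}\alpha=\beta C,\qquad \nabla_{\Ra_C}\beta=0,
\end{equation}
where $\nabla$ is the Gauss-Manin connection. It is linear in $C$, and defined over $\Q$ if $C$ is rational. A congruence subgroup $\Gamma'$, which we always assume to contain $-I$, gives a finite \'etale cover $\Tf(\Gamma')$ of $\Tf$.

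The period matrix of $(\alpha,\beta)$ on a symplectic homology basis, with the $B$-periods above the $A$-periods, is uniquely of the form
\[
\begin{pmatrix}2\pi i\,\tau a^{-1}& a^{\tr}-2\pi i\,\tau a^{-1}e\\ 2\pi i\,a^{-1}&-2\pi i\,a^{-1}e\end{pmatrix},
\qquad(\tau,a,e)\in\uhp_g\times\GL_g\times\Sym_g .
\]
An element $\gamma\in\Sp(2g,\Z)$ with lower blocks $c,d$ acts by
\begin{equation}\label{action}
\gamma(\tau,a,e)=\Big(\gamma\tau,\ aj^{-1},\ e-\frac{aj^{-1}ca^{\tr}}{2\pi i}\Big),\qquad j=j(\gamma,\tau)=c\tau+d.
\end{equation}
This action is free, and the quotient by $\Gamma'$ is $\Tf(\Gamma')$. Differentiating the period matrix turns \eqref{GM} into
\begin{equation}\label{R}
\Ra_C\tau=\frac{a^{\tr}Ca}{2\pi i},\qquad \Ra_Ca=eCa,\qquad \Ra_Ce=eCe.
\end{equation}
In particular, if a vector field on the base of an enhanced family satisfies \eqref{GM}, then the classifying map sends it to $\Ra_C$.

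Changes of enhancement act algebraically, by $(\tau,a,e)\mapsto(\tau,ka,kek^{\tr}+e')$ with $k\in\GL_g$ and $e'\in\Sym_g$. A function has \emph{weight} $w$ if $k=tI$, $e'=0$ multiplies it by $t^w$. The fields $\Ra_C$ raise weights by $2$. Consider the volume form
\begin{equation}\label{vol}
\Omega=\det(a)^{-(2g+1)}\,d\tau\wedge da\wedge de,
\end{equation}
where each factor stands for the product of the differentials of the independent entries. It takes a constant value on the frame formed by the $\Ra_C$ and the infinitesimal changes of enhancement. So it is an algebraic form on $\Tf$ without zeros. It has weight $0$. It is preserved by $\Ra_C$, because the divergence of \eqref{R} is $(2g+1)\Tr(eC)$ and $\Ra_C\log\det a=\Tr(eC)$.

\subsection{The $\tmap$ map}
Let $\tmap:\uhp_g\to\Tf(\Gamma')$ send $\tau$ to $(\tau,I,0)$. By \eqref{R},
\begin{equation}\label{tder}
(\Ra_C\varphi)\circ\tmap=\partial_C(\varphi\circ\tmap),\qquad \partial_C:=\frac1{2\pi i}\sum_{j\le l}C_{jl}\frac{\partial}{\partial\tau_{jl}}.
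\end{equation}
One can drop the factor $2\pi i$, as in \cite{CMY}, by multiplying functions of weight $w$ by $(2\pi i)^{w/2}$.

The image of $\tmap$ is Zariski dense, by \cite[Theorem 1]{BZ} or by \cite{Fo}. We may therefore regard the function field $K$ of $\Tf(\Gamma')$ over $\C$ as a field of meromorphic functions on $\uhp_g$. A modular form $G$ of weight $k$ corresponds to the regular function $G(\tau)\det(a)^k$, whose weight in the above sense is $gk$.

\begin{prop}\label{field}
The field $K$ is generated by the modular forms for $\Gamma'$ and their iterated derivatives. A Ramanujan system for $\Gamma'$ has at least $N$ members. If it has $N$ members, then they are algebraically independent and $\C(X)$ is a finite extension of $K$.
\end{prop}
\begin{proof}
At a general point, quotients of modular forms determine $\tau$ modulo $\Gamma'$. Their first derivatives then determine $a^{\tr}Ca$ for all $C$, hence $a$ up to sign. The logarithmic derivatives of one form of positive weight determine all $\Tr(eC)$, hence $e$. Since $-I\in\Gamma'$, these functions separate general points, and so they generate $K$. The other assertions follow from $K\subset\C(X)$.
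\end{proof}

\subsection{Degenerations}\label{degen}
We will use the following standard description of period maps.

\begin{prop}\label{log}
Let $(z_1,z')$ be coordinates on a polydisc. Let $\tau$ be a multivalued holomorphic map from $\{z_1\neq0\}$ to $\uhp_g$ with monodromy $\gamma\in\Sp(2g,\Z)$. After moving $\tau$ by an element of $\Sp(2g,\Z)$, there are $m\ge1$ and a rational symmetric matrix $B\ge0$ such that
\begin{equation}\label{nilp}
\gamma^m=\begin{pmatrix}I&mB\\0&I\end{pmatrix},\qquad \tau=\frac{\log z_1}{2\pi i}B+\tau_0,
\end{equation}
with $\tau_0$ holomorphic in $(z_1^{1/m},z')$. If $G$ is a modular form for a congruence subgroup or a theta constant, then $G(\tau)$ is holomorphic in $z'$ and a root of $z_1$. Its order in $z_1$ is at least the minimum of $\Tr(TB)$ over the terms $e^{2\pi i\Tr(T\tau)}$ of its Fourier series.
\end{prop}
\begin{proof}
The monodromy theorem \cite{Sch} gives $(\gamma^m-I)^2=0$ for some $m$. The image of $\gamma^m-I$ is isotropic, so $\gamma^m$ is conjugate to a translation. Put $s=z_1^{1/m}$. For $n\in\Z^g$ the function $e^{2\pi i\,n\tau n^{\tr}}$ is single valued in $(s,z')$, bounded, and non-zero for $s\ne0$. Hence it is a unit times a non-negative power of $s$. By monodromy the exponent is $m\,nBn^{\tr}$. This proves \eqref{nilp} and $B\geq0$.

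The Fourier series of $G$ involves only matrices $T\ge0$ in a lattice. Each term is thus $z_1^{\Tr(TB)}$ times a holomorphic function of $(s,z')$. The series converges locally uniformly off $z_1=0$, and by the maximum principle also across $z_1=0$.
\end{proof}

For $g=2$ let $V$ be the space of binary sextics $f$, and equip the curve $y^2=f$ with the differentials $\alpha_j=x_j(x_1dx_2-x_2dx_1)/y$. For $g=3$ let $V$ be the space of ternary quartics, and equip $f=0$ with
\[
\alpha_j=\Res\frac{x_j(x_1dx_2\wedge dx_3-x_2dx_1\wedge dx_3+x_3dx_1\wedge dx_2)}{f}.
\]
The discriminant $\Delta$ is irreducible, of degree $10$ and $27$ respectively. A general point of $\Delta=0$ gives an irreducible curve with one node.

Suppose that $f_0\in V$ gives a stable curve whose nodes are all non-separating. Choose the homology basis so that the vanishing cycles are combinations of $A$-cycles, with coefficient vectors $n_\nu\in\Z^g$. Let $q_\nu$ be the smoothing parameters of the nodes, so that $\Delta$ is $\prod q_\nu$ times a unit. The classical degeneration formulas \cite[Chapter III]{Fay}, \cite{Na} say that near $f_0$
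\begin{equation}\label{nodal}
a,\quad a^{-1}\quad\text{and}\quad\tau-\sum_\nu\frac{\log q_\nu}{2\pi i}\,n_\nu^{\tr}n_\nu\quad\text{are holomorphic functions of }f.
\end{equation}

\section{Modular vector fields}\label{s3}
We treat together the two families $y^2=F(x)$ given by
\begin{align}
F&=x(x-1)(x-\lambda_1)(x-\lambda_2)(x-\lambda_3),&\Lambda&=\Q[\lambda_1,\lambda_2,\lambda_3],\label{ros}\\
F&=x^5+t_2x^3+t_3x^2+t_4x+t_5,&\Lambda&=\Q[t_2,t_3,t_4,t_5].\label{wei}
\end{align}

\subsection{Cup product}
Put $\omega_m=[x^mdx/y]$ and $H=\bigoplus_{m=0}^3\Lambda\omega_m$. Since $F$ is monic, the exact forms $d(x^ky)$ show that $\omega_m\in H$ for all $m\geq 0$. The cup product is $\langle\varphi,\psi\rangle=\sum\Res(\psi\int\varphi)$. At infinity, with $x=u^{-2}$, we have $\omega_m=-2u^{2-2m}(1+\cdots)du$ with coefficients in $\Lambda$. Hence $\langle\omega_m,\omega_n\rangle$ lies in $\Lambda$, vanishes for $m+n<3$, and is a non-zero rational number for $m+n=3$. So $\omega=(\omega_0,\omega_1)$ extends to a symplectic $\Lambda$-basis $(\omega,\eta)$ of $H$.

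\subsection{Gauss-Manin connection}
The derivations below are of a classical kind, namely polynomial vector fields tangent to a discriminant. See \cite{BL} for their use with abelian functions.

\begin{prop}\label{poly}
There are derivations $L_C$ of $\Lambda$ and $2\times2$ matrices $M_C$, $M'_C$ over $\Lambda$, all linear in $C\in\Sym_2(\Lambda)$, such that $M'_C$ is symmetric and
\[
\nabla_{L_C}\omega=\omega M_C+\eta C,\qquad \nabla_{L_C}\eta=\omega M'_C-\eta M_C^{\tr}.
\]
\end{prop}
\begin{proof}
Let $\rho_1,\dots,\rho_5$ be the roots of $F$. For $P\in\Lambda[\rho]$ both $\sum P(\rho_i)$ and $\sum P(\rho_i)/F'(\rho_i)$ lie in $\Lambda$. The second sum is the coefficient of $\rho^4$ in the remainder of $P$ modulo $F$.

Let $v\in\Lambda[\rho]$ satisfy $v(0)=v(1)=0$ in case \eqref{ros}, or $\sum v(\rho_i)=0$ in case \eqref{wei}. Then $L\rho_i=v(\rho_i)$ defines a derivation of $\Lambda$. With $\varphi_i=[dx/((x-\rho_i)y)]$ we have
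\begin{equation}\label{Lomega}
\nabla_L\omega_m=\frac12\sum_iv(\rho_i)\Big[\frac{x^m-\rho_i^m}{x-\rho_i}\frac{dx}y\Big]+\frac12\sum_iv(\rho_i)\rho_i^m\varphi_i .
\end{equation}
Write $F=(x-\rho_i)F_i$. The exact form $d(y/(x-\rho_i))$ gives
\[
F'(\rho_i)\varphi_i=\Big[\Big(F_i'(x)-\frac{F_i(x)-F_i(\rho_i)}{x-\rho_i}\Big)\frac{dx}y\Big].
\]
The expression in parentheses is the value at $\rho=\rho_i$ of a single polynomial in $\Lambda[x,\rho]$. So both sums in \eqref{Lomega} lie in $H$, that is, $\nabla_LH\subset H$.

Let $m,n\in\{0,1\}$. A residue computation at $(\rho_i,0)$ gives $\langle\omega_n,\varphi_i\rangle=4\rho_i^n/F'(\rho_i)$, and therefore
\begin{equation}\label{KS}
\langle\omega_n,\nabla_L\omega_m\rangle=2\sum_i\frac{v(\rho_i)\rho_i^{m+n}}{F'(\rho_i)}.
\end{equation}
For $v=\rho^4,\rho^3,\rho^2$ and $m+n=0,1,2$ these sums form a triangular matrix with ones on the diagonal. Hence a unique $\Lambda$-combination of the three monomials makes the right side of \eqref{KS} equal to $C$. Adding a polynomial of degree at most one to $v$ does not change it. We use this to impose the condition on $v$, subtracting $v(0)+(v(1)-v(0))\rho$ or $\frac15\sum v(\rho_i)$. This defines $L_C$ and proves the first formula. The second holds because $\nabla$ preserves the cup product.
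\end{proof}

The enhancements of the curve are
\[
\alpha=\omega b^{-1},\qquad\beta=\eta b^{\tr}-\alpha E,\qquad (b,E)\in\GL_2\times\Sym_2.
\]

\begin{prop}\label{fields}
Put $C'=b^{\tr}Cb$. The vector field on $\spec\Lambda\times\GL_2\times\Sym_2$ given by
\begin{equation}\label{system}
\Ra_C|_\Lambda=L_{C'},\qquad \Ra_Cb=ECb+bM_{C'},\qquad \Ra_CE=ECE+bM'_{C'}b^{\tr}
\end{equation}
satisfies \eqref{GM}. For rational $C$ it preserves $\Lambda[b,E]$.
\end{prop}
\begin{proof}
We have $\omega=\alpha b$ and $\eta b^{\tr}=\beta+\alpha E$. Therefore
\begin{align*}
\nabla_{\Ra_C}\alpha&=\alpha bM_{C'}b^{-1}+(\beta+\alpha E)C-\alpha(\Ra_Cb)b^{-1}=\beta C,\\
\nabla_{\Ra_C}\beta&=\alpha bM'_{C'}b^{\tr}+(\beta+\alpha E)CE-\beta CE-\alpha\,\Ra_CE=0.\qedhere
\end{align*}
\end{proof}

For example, take the family \eqref{ros}, $C=\xi^{\tr}\xi$ and $(p,r)=\xi b$. Solving \eqref{KS} by Lagrange interpolation gives
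\[
\Ra_C\lambda_i=\tfrac12\lambda_i(\lambda_i-1)\prod_{j\ne i}(r-\lambda_jp).
\]

\section{Differential Siegel modular forms of genus two}\label{s4}
\subsection{Ten functions}
Let $S\subset\C^3$ be the smooth locus of the family \eqref{ros}. It is the complement of nine planes. The ordering of the Weierstrass points gives a level two structure, and it is classical that the period map identifies $S$ with $\Gamma(2)\backslash(\uhp_2-\mathcal H)$. By Torelli's theorem, $S\times\GL_2\times\Sym_2$ is a double cover of an open subset of $\Tf(\Gamma(2))$, with involution $b\mapsto-b$.

\begin{prop}\label{lift}
Over $\uhp_2-\mathcal H$ the map $\tmap$ lifts to $S\times\GL_2\times\Sym_2$. The ten coordinates $\lambda_i,b_{jl},E_{jl}$ of the lift are meromorphic on $\uhp_2$.
\end{prop}
\begin{proof}
Let $\tilde S\to S$ be the principal $\Gamma(2)$-covering formed by the symplectic homology bases compatible with the level structure. The period map $\tilde S\to\uhp_2-\mathcal H$ is a double covering with involution $-I$. Over $\tilde S$ the lift exists, with $2\pi i\,b$ the matrix of $A$-periods of $\omega$. So we must show that this double covering is trivial.

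As $\uhp_2$ is simply connected, it is enough to lift a small loop around a general point of $\mathcal H$. Such a point is fixed by an involution $\sigma\in\Gamma(2)$ conjugate to $\diag(1,-1,1,-1)$, which acts by $\tau_3\mapsto-\tau_3$. The loop consists of a path $c$ from $\tau$ to $\sigma\tau$, followed by $\sigma c$. A lift $\tilde c$ starting at $p\in\tilde S$ ends at $\gamma p$ with $\gamma=\pm\sigma$. Then $\tilde c$ followed by $\gamma\tilde c$ lifts the loop, and it ends at $\gamma^2p=p$.

Finally $\lambda_i$, $b_{jl}^2$ and $E_{jl}$ are rational functions on $\Tf(\Gamma(2))$, so they are meromorphic on $\uhp_2$. Hence so is $b_{jl}$.
\end{proof}

\subsection{The ring of Cao, Movasati and Yau}
In \cite[\S4]{CMY} an enhancement of \eqref{wei} is described by the matrix $(s_{ij})$ expressing it in $\omega_0,\dots,\omega_3$. The symplectic relations eliminate $t_2$ and the last two columns. This identifies $\spec\Lambda\times\GL_2\times\Sym_2$ with
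\[
\tilde U=\spec\Q[t_3,t_4,t_5,s_{i1},s_{i2},\delta^{-1}],\qquad 1\le i\le4,\quad\delta=s_{11}s_{22}-s_{12}s_{21}=\det b^{-1}.
\]
The algebra $\mathcal A$ is the part of degree zero for $\deg t_i=2i$, $\deg s_{i1}=3$, $\deg s_{i2}=1$.

\begin{prop}\label{cmy}
The algebra $\mathcal A$ is closed under $\Ra_C$ for rational $C$, it has the presentation \eqref{eleven}, and it is not generated by ten elements.
\end{prop}
\begin{proof}
Let $\varphi\in\mathcal A$. Then $\Ra_C\varphi$ is a rational function on the moduli space, so it has degree zero. It is regular on $\tilde U$ by Proposition \ref{fields}. Hence $\Ra_C\varphi\in\mathcal A$.

Setting $\delta=1$ gives $\spec\mathcal A=(\SL_2\times\A^7)/\mu_4$, where $\mu_4$ acts through the degree modulo $4$. We change the coordinates on $\A^7$ to invariant ones. The coordinate $t_4$ is invariant. So are the entries of $(s_{i1},s_{i2})S_1^{-1}$ for $i=3,4$, where $S_1=(s_{ij})_{i,j\le2}$. Write $\delta^3=s_{11}^2P+s_{12}^2Q$ with polynomials $P,Q$ of degrees $6$ and $10$. The substitution
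\[
(t_3,t_5)\mapsto(s_{11}^2t_3+s_{12}^2t_5,\ -Qt_3+Pt_5)
\]
has determinant one and gives two more invariants. Thus $\spec\mathcal A\cong Y\times\A^7$ with $Y=\SL_2/\mu_4$.

We now use Danielewski's fibre product trick. Let $Z$ be the surface $xy=w^4$ minus the origin. The functions $(x,y,w)=(s_{11}^4,s_{12}^4,s_{11}s_{12})$ identify $Z$ with the free quotient $(\A^2-0)/\mu_4$. Adding multiples of the first row of $S_1$ to the second commutes with $\mu_4$, so $Y\to Z$ is a $\mathbb G_a$-torsor. The threefold
\[
Y'=\{xy=w^4,\ xu+yv=1+w\}\cong\{xy=(xu+yv-1)^4\}
\]
has no point over the origin. It is also a $\mathbb G_a$-torsor over $Z$, for the action $(u,v)\mapsto(u+cy,v-cx)$. Since $Y$ and $Y'$ are affine, $Y\times_ZY'$ is a trivial torsor over each of them. So $Y\times\A^1\cong Y'\times\A^1$, which proves \eqref{eleven}.

Ten generators would make $\spec\mathcal A$ an affine space. But its complex points have fundamental group $\Z/4\Z$.
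\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Let $X$ be the ten functions of Proposition \ref{lift}. Part (2) holds because the image of $\tmap$ is Zariski dense. Part (3) follows from \eqref{tder} and \eqref{system}. Part (4) is in Proposition \ref{field}, and the assertions on $\mathcal A$ are Proposition \ref{cmy}.

It remains to prove (1). A modular form of weight $k$ for $\Gamma(2)$ pulls back to $r(\lambda)\det(b)^k$, with $r$ regular on $S$. Near a general point of one of the nine planes, choose the homology basis as in \eqref{nodal}. Then $r=G(\tau)\det(a)^k$, where $G$ is a translate of our form and $a$ belongs to the basis $\omega$. By Proposition \ref{log} and \eqref{nodal}, $r$ is bounded there. Hence $r$ is a polynomial.

A translation of $x$ brings \eqref{ros} to the form \eqref{wei} with $t_j\in\Q[\lambda]$, and it does not change $\det b$. Up to constants, $T_{4i}$ is $\det(b)^i$ times $t_2$, $t_4$, $t_3^2$, $t_3t_5$, $t_5^2$ for $i=1,\dots,5$. So these functions lie in $\C[X]$ too. \qed

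\begin{rmk}
It is stated in \cite[Theorem 1.1]{CMY} that $T_{20}$ vanishes only along $\tau_3=0$. This needs a correction, since the smooth curve $y^2=x^5+x$ has $t_5=0$. Dividing by $T_{20}$ therefore allows poles at Jacobians of smooth curves. Proposition \ref{cmy} shows that they do not occur.
\end{rmk}

\section{Binary sextics and ternary quartics}\label{s5}
\subsection{Polynomial vector fields}
Let $g=2$ or $3$, and let $V$, $\alpha$, $\Delta$ be as in \S\ref{degen}. Let $\Tf_V$ be the variety over $\Q$ of pairs $(f,\beta)$ such that $\Delta(f)\ne0$ and $(\alpha,\beta)$ is an enhancement. It is a $\Sym_g$-torsor over $\{\Delta\ne0\}$.

By Torelli's theorem, the Jacobian with its basis $\alpha$ determines $f$ if $g=2$, and $f$ up to sign if $g=3$. So $\Tf_V\to\Tf$ is locally injective. Both sides have dimension $N$, hence the map is \'etale. Thus $\Ra_C$ and $\Omega$ lift to $\Tf_V$, and $(\tau,a,e)$ are local coordinates there.

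The coefficients of $f$ have weight $2$ for $g=2$ and weight $1$ for $g=3$. So $\Delta$ has weight $g\kappa$, with $\kappa=10$ and $\kappa=9$ respectively. Being $\SL_g$-invariant, $\Delta$ is locally $\det(a)^\kappa$ times a function of $\tau$. In this section $E$ is the symmetric matrix of regular functions defined by
\[
\kappa\Tr(EC)=\Ra_C\Delta/\Delta .
\]
It has weight $2$, and by \eqref{R} it is locally of the form $E=e+a\,h(\tau)\,a^{\tr}$. Hence $(f,E)$ identifies $\Tf_V$ with $\{\Delta\ne0\}\times\Sym_g$ over $\Q$.

\begin{prop}\label{free}
The fields $\Ra_C$ are polynomial on $V\times\Sym_g$. Every modular form for $\Sp(2g,\Z)$ is a polynomial in $f$.
\end{prop}
\begin{proof}
As $\Omega$ has no zeros or poles on $\Tf_V$, it is a constant times $\Delta^{-m}df\wedge dE$. The weight of $df\wedge dE$ is $14+6=20$ for $g=2$ and $15+12=27$ for $g=3$. This is the weight of $\Delta$, so $m=1$.

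Let $f_0$ be as in \eqref{nodal}, and suppose that the matrices $n_\nu^{\tr}n_\nu$ are linearly independent. This holds at a general point of $\Delta=0$. Complete these matrices to a basis of $\Sym_g$. After multiplying the $q_\nu$ by units, the coordinates of $\tau$ in this basis are the $\frac1{2\pi i}\log q_\nu$ and some holomorphic functions $\tau'$. Comparing \eqref{vol} with $\Delta^{-1}df\wedge dE$, we find that $dq\wedge d\tau'\wedge da$ is a unit times $df$. So $(q,\tau',a)$ are coordinates on $V$ at $f_0$.

By \eqref{R}, the field $\Ra_C$ and the functions $\Ra_C\log q_\nu$ are holomorphic in $(q,\tau',a,e)$. Hence so is $E$. As $E-e$ depends only on $f$, the field $\Ra_C$ is also holomorphic in $(f,E)$. So it has no pole along $\Delta=0$. Modular forms have no pole there either, by Proposition \ref{log} and \eqref{nodal}.
\end{proof}

\subsection{The equations in genus two}
For $g=2$ the map $\Tf_V\to\Tf$ is an open embedding. Through $\tmap$, the coefficients of $f$ and $E$ become meromorphic functions on $\uhp_2$, holomorphic outside $\mathcal H$. Up to constants, $f$ is the form $\chi_{6,-2}$ and $\Delta$ is Igusa's $\chi_{10}$, see \cite{CFG2}. For $\xi=(\xi_1,\xi_2)$ put
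\[
\partial_\xi=\frac1{2\pi i}\Big(\xi_1^2\frac\partial{\partial\tau_1}+\xi_1\xi_2\frac\partial{\partial\tau_3}+\xi_2^2\frac\partial{\partial\tau_2}\Big),\qquad D_\xi=\xi_1\frac\partial{\partial x_1}+\xi_2\frac\partial{\partial x_2}.
\]
Put also $[\xi,x]=\xi_1x_2-\xi_2x_1$ and $E(x,\xi)=xE\xi^{\tr}$, so that $E(\xi,\xi)=\frac1{10}\partial_\xi\log\chi_{10}$. We use the transvectants
\[
(f,f)_k=\Big(\frac{(6-k)!}{6!}\Big)^2\sum_{l=0}^k(-1)^l\binom kl\frac{\partial^kf}{\partial x_1^{k-l}\partial x_2^l}\,\frac{\partial^kf}{\partial x_1^{l}\partial x_2^{k-l}}.
\]

\begin{theorem}\label{explicit}
The following are identities of polynomials in $x$ and $\xi$:
\begin{align*}
\partial_\xi f&=E(x,\xi)D_\xi f-2E(\xi,\xi)f+\tfrac9{112}D_\xi^2(f,f)_2+\tfrac{15}{28}[\xi,x]^2(f,f)_4,\\
\partial_\xi E(x,x)&=E(x,\xi)^2-\tfrac1{32}D_\xi^2(f,f)_4-\tfrac3{80}[\xi,x]^2(f,f)_6.
\end{align*}
\end{theorem}
\begin{proof}
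Let $C=\xi^{\tr}\xi$. We have $f(x)=\det(a)^{-2}f_\tau(xa)$, where $f_\tau$ depends only on $\tau$, and $E=e+ah(\tau)a^{\tr}$. By \eqref{R}, the expressions
\[
\Phi=\Ra_Cf-E(x,\xi)D_\xi f+2E(\xi,\xi)f,\qquad\Psi=\Ra_CE(x,x)-E(x,\xi)^2
\]
do not depend on $e$. They are polynomial by Proposition \ref{free} and have weight $4$, so they are quadratic in $f$. They are also $\SL_2$-equivariant. If $S^n$ is the space of binary forms of degree $n$, then the symmetric square of $S^6$ is $S^{12}+S^8+S^4+S^0$. Moreover $S^2\otimes S^6=S^8+S^6+S^4$ and $S^2\otimes S^2=S^4+S^2+S^0$. Therefore
\[
\Phi=c_1D_\xi^2(f,f)_2+c_2[\xi,x]^2(f,f)_4,\qquad\Psi=c_3D_\xi^2(f,f)_4+c_4[\xi,x]^2(f,f)_6 .
\]

We find the constants at a common zero of the $\Ra_C$. The sextic $f_0=(x_1x_2(x_1+x_2))^2$ gives two lines meeting in three nodes. There $\alpha$ has residues $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. So we can choose the $A$-cycles with $a(f_0)=I$, and these three vectors are the $n_\nu$. By the proof of Proposition \ref{free}, $(q,a,e)$ are local coordinates. By \eqref{R}, all $\Ra_C$ vanish at $(0,I,0)$. At this point the values of $\Ra_C\log q_\nu$ are the coordinates of $C$ in the basis $n_\nu^{\tr}n_\nu$, namely $\xi_1^2+\xi_1\xi_2$, $\xi_2^2+\xi_1\xi_2$ and $-\xi_1\xi_2$. Their sum is $10E(\xi,\xi)=\xi_1^2+\xi_1\xi_2+\xi_2^2$.

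The set of common zeros is stable under $k\in\GL_2$, which acts by $f\mapsto\det(k)^{-2}f(xk)$ and $E\mapsto kEk^{\tr}$. Let $\rho=e^{2\pi i/3}$ and $xk=(x_1-\rho x_2,x_1-\rho^2x_2)$. Our point is the image under $k$ of
\[
f=\tfrac19(x_1^3-x_2^3)^2,\qquad E(x,x)=\tfrac1{10}x_1x_2,
\]
which is therefore a common zero as well. Here
\[
(f,f)_2=-\tfrac4{45}x_1x_2f,\qquad(f,f)_4=\tfrac2{75}x_1^2x_2^2,\qquad(f,f)_6=\tfrac1{45}.
\]
Putting $\xi=x$ in $\Ra_Cf=0$ and $\Ra_CE=0$ gives $\frac25-\frac{224}{45}c_1=0$ and $\frac1{100}+\frac8{25}c_3=0$. Putting $\xi=(1,0)$ and taking the coefficients of $x_1^2x_2^4$ and $x_2^2$ gives
\[
-\tfrac1{30}+\tfrac{32}{135}c_1+\tfrac2{75}c_2=0,\qquad\tfrac1{400}+\tfrac4{75}c_3+\tfrac1{45}c_4=0.
\]
Hence $(c_1,c_2,c_3,c_4)=(\frac9{112},\frac{15}{28},-\frac1{32},-\frac3{80})$.
\end{proof}

\section{Arbitrary genus}\label{s6}
\subsection{The number of functions}
Let $K$ be the function field of $\Tf(\Gamma')$ and $K_0$ its subfield of weight zero. All weights in $K$ are even, since $-I\in\Gamma'$. A non-zero first derivative $t$ of a modular function has weight $2$. So $K=K_0(t)$, and $K_0$ has transcendence degree $N-1$.

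\begin{prop}\label{count}
There is a Ramanujan system for $\Gamma'$ of $N+1$ meromorphic functions on $\uhp_g$. If $K_0$ is a rational field, $N$ such functions suffice. A system with $N$ members exists if and only if $\Tf(\Gamma')$ is unirational, and then there is one with positive rational weights.
\end{prop}
\begin{proof}
Let $L_0=\C(y_1,\dots,y_n)$ be a finite extension of $K_0$. The derivations $t^{-1}\Ra_C$ preserve $K_0$, so their extensions preserve $L_0$. Let $G_1,\dots,G_l$ be homogeneous generators of the ring of modular forms, with weights $2m_j\ge2$ in $K$. As $C$ runs through a basis, we get finitely many elements of $L_0$:
\[
r_{C,0}=t^{-2}\Ra_Ct,\qquad r_{C,i}=t^{-1}\Ra_Cy_i,\qquad t^{-m_j}G_j.
\]
Choose a polynomial $h$ such that $h(y)\neq0$ is a common denominator for them, and put $z=t/h(y)^2$. Then $G_j\in z^{m_j}\C[y]$, and
\[
\Ra_Cy_i=zh^2r_{C,i}\in z\,\C[y],\qquad
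\Ra_Cz=z^2\Big(h^2r_{C,0}-2h\sum_i\frac{\partial h}{\partial y_i}r_{C,i}\Big)\in z^2\C[y].
\]
The finite extension $L_0(t)$ of $K$ embeds in the meromorphic functions on a small ball of $\uhp_g$, compatibly with the derivations. On a smaller ball, $y_1,\dots,y_n,z$ form a Ramanujan system.

For $L_0=K_0$ the members lie in $K$. We can take $n=N$ by the primitive element theorem, and $n=N-1$ if $K_0$ is rational.

If $\Tf(\Gamma')$ is unirational, then so is $K_0$. It then has a finite extension $L_0$ which is rational, so we can take $n=N-1$. Now put $z_0=z^{1/M}$ and $z_i=y_iz_0$. We get $\Ra_Cz_i\in z_0^{M+1}\C[y]$ for $0\le i<N$, and $G_j\in z_0^{Mm_j}\C[y]$. The degrees in $y$ are bounded independently of $M$. So for large $M$ these expressions are homogeneous polynomials in $z_0,\dots,z_{N-1}$. This is a system with all weights equal to $2/M$.

Conversely, a system with $N$ members makes $\Tf(\Gamma')$ unirational, by Proposition \ref{field}.
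\end{proof}

\subsection{A bound for the weights}
\begin{prop}\label{bound}
Let $g\ge4$. If a Ramanujan system $X_1,\dots,X_N$ for $\Sp(2g,\Z)$ has positive real weights $w_i$, then $w_1+\dots+w_N<N$.
\end{prop}
The proof uses two tools from the study of the Kodaira dimension of $\mathcal A_g=\Sp(2g,\Z)\backslash\uhp_g$, see \cite{Tai,Mu}. They are the vanishing order of the theta constants at the boundary and the eigenvalue count of the Reid--Tai criterion.

\begin{proof}
\emph{Step 1: the Jacobian.} By Proposition \ref{field}, the inclusion $K\subset\C(X)$ gives a dominant, generically finite rational map $\phi:\A^N\dashrightarrow\Tf$. The $\Ra_C$ lift to polynomial vector fields on $\A^N$. The two notions of weight agree on modular forms and their derivatives, hence on $K$. Write
\[
\phi^*\Omega=J^{-1}dX_1\wedge\dots\wedge dX_N.
\]
Since $\Omega$ has weight zero, $J$ is a homogeneous rational function of degree $\sum w_i$.

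Call a prime $p\in\C[X]$ \emph{invariant} if it divides $\Ra_Cp$ for all $C$. As $\Ra_C$ preserves $\Omega$, the function $\Ra_CJ/J$ is the divergence of $\Ra_C$, which is a polynomial. So every $p$ with $\ord_pJ\ne0$ is invariant.

Let $\Theta\in\C[X]$ be the product of the eighth powers of the even theta constants. It is a modular form of weight $k=2^{g+1}(2^g+1)$. We claim that for every prime $p$
\begin{equation}\label{claim}
k\ord_pJ\le(2g+1)\ord_p\Theta,
\end{equation}
and that equality implies $\ord_pG\ge\ord_p\Theta$ for all modular forms $G$ of weight $k$.

Granting this, multiply \eqref{claim} by $\deg p>0$ and sum over the prime factors of $J$ and $\Theta$. We get $k\sum w_i\le(2g+1)gk=Nk$. In case of equality, $\Theta$ divides every $G$ of weight $k$ in $\C[X]$, so $G$ is a constant multiple of $\Theta$. This is false, because the Eisenstein series of weight $k$ has a non-zero constant term and $\Theta$ does not. So the claim proves the proposition.

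If $p$ is not invariant, then $\ord_pJ=0$ and the claim is clear. From now on $p$ is invariant.

\emph{Step 2: the periods along $p=0$.} Near a general point of $p=0$ take coordinates $(z_1,z')$ with $z_1=p$, such that $\phi$ is holomorphic on $z_1\ne0$. Lift $\phi$ to a multivalued map $(\tau,a,e)$ with monodromy $\gamma$, normalized as in \eqref{nilp}. Put $s=z_1^{1/m}$, and let $\ord$ be the order in $z_1$. By \eqref{action}, $a$ and $e$ are single valued in $(s,z')$.

Since $p$ is invariant, $\Ra_C$ is holomorphic in $(s,z')$, and so is $\Ra_C\log s$. By \eqref{nilp} and \eqref{R}, $a^{\tr}Ca=2\pi i\,\Ra_C\tau$ is holomorphic. The squares of the entries of $a$ occur among the entries of these matrices, so $a$ is holomorphic. Then $\det a$ is a unit times a power of $s$. Hence $\Tr(eC)=\Ra_C\log\det a$ is holomorphic, and so is $e$. It follows that
\[
d\tau\wedge da\wedge de=v\,\frac{dz_1}{z_1}\wedge dz'
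\]
with $v$ holomorphic in $(s,z')$. The three numbers
\[
\mu=\ord\det a,\qquad\nu=\ord v,\qquad r=\ord\Theta(\tau)
\]
are non-negative. By \eqref{vol} and Proposition \ref{log},
\[
\ord_pJ=(2g+1)\mu+1-\nu,\qquad\ord_p\Theta=k\mu+r,\qquad\ord_pG\ge k\mu.
\]
So we need $k(1-\nu)\le(2g+1)r$, with equality only if $r=0$. Now $k/2^{2g-2}=8+2^{3-g}<2g+1$ for $g\ge4$. It is therefore enough to prove that
\begin{equation}\label{either}
\nu\ge1\qquad\text{or}\qquad r\ge2^{2g-2}.
\end{equation}

\emph{Step 3: the monodromy.} Let $\sigma$ be analytic continuation once around $z_1=0$. The matrix $\gamma$ commutes with $\left(\begin{smallmatrix}0&B\\0&0\end{smallmatrix}\right)$, so its lower left block satisfies $cB=0$. Hence $j=j(\gamma,\tau)=c\tau_0+d$ is holomorphic in $(s,z')$. Let $j_0$ be its value at the origin. The rational symplectic matrix $\gamma_0=\gamma\left(\begin{smallmatrix}I&-B\\0&I\end{smallmatrix}\right)$ satisfies $\gamma_0^m=I$. From $\sigma^*\tau=\gamma\tau$ we get
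\[
\gamma_0\begin{pmatrix}\tau_0\\ I\end{pmatrix}=\begin{pmatrix}\sigma^*\tau_0\\ I\end{pmatrix}j .
\]
At the origin this says that $\gamma_0$ preserves a Lagrangian subspace and acts on it by $j_0$. So $j_0^m=I$, and the eigenvalues of $\gamma_0$ are those of $j_0$ together with their inverses.

\emph{Step 4: the case $j_0=I$.} Here $\gamma_0=I$. So $B$ is integral, and $\tau_0,a,e$ are holomorphic in $(z_1,z')$. If $B=0$, then $d\tau\wedge da\wedge de$ is holomorphic and $\nu\ge1$.

Suppose $B\ne0$. At least $2^{g-1}$ classes $\epsilon\in(\Z/2\Z)^g$ contain no integral vector in the kernel of $B$. Each such $\epsilon$ is non-zero, so it is the upper half of $2^{g-1}$ even characteristics. The corresponding theta series have terms $e^{\pi i\,n\tau n^{\tr}/4}$ with $n\equiv\epsilon \bmod 2$, and for these $nBn^{\tr}\ge1$. By Proposition \ref{log}, the eighth power of each has order at least $1$. Hence $r\ge2^{2g-2}$.

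\emph{Step 5: the case $j_0\ne I$.} The matrix
\[
u=\sum_{l=0}^{m-1}j(\gamma^l,\tau)^{-1}j_0^l
\]
is holomorphic near the origin, with value $mI$ there. The cocycle relation gives $\sigma^*u=juj_0^{-1}$. After multiplying $u$ on the right by a constant matrix, we have $\sigma^*u=juD$, where $D=\diag(e^{2\pi i\vartheta_l})$ is conjugate to $j_0^{-1}$ and $0\le\vartheta_l<1$. Since $\sigma^*a=aj^{-1}$ and $\sigma^*d\tau=(j^{-1})^{\tr}d\tau\,j^{-1}$, we obtain
\[
\sigma^*(au)=au\,D,\qquad\sigma^*(u^{\tr}d\tau\,u)=D\,(u^{\tr}d\tau\,u)\,D .
\]
Express one-forms in the $\sigma$-invariant basis $dz_1/z_1,dz'$. Then the coefficients of $d(au)_{il}$ are divisible by $z_1^{\vartheta_l}$. Those of $(u^{\tr}d\tau\,u)_{il}$ are divisible by $z_1^{\{\vartheta_i+\vartheta_l\}}$, where the braces denote the fractional part. As $u$ is a function of $\tau$, the product of all these forms and $de$ equals $\det(u)^{2g+1}d\tau\wedge da\wedge de$. Therefore
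\[
\nu\ge g\sum_l\vartheta_l+\sum_{i\le l}\{\vartheta_i+\vartheta_l\}.
\]
If some $\vartheta_l\ge\frac12$, this gives $\nu\ge1$. Otherwise it reads $\nu\ge(2g+1)\sum\vartheta_l$. Now $\gamma_0\neq I$ is rational and of finite order, so the product of $1-\zeta$ over its eigenvalues $\zeta\ne1$ is a non-zero integer. Hence $|1-e^{2\pi i\vartheta_l}|\ge1$ for some $l$, which forces $\vartheta_l\ge\frac16$. So $\nu\ge(2g+1)/6\ge1$. This proves \eqref{either}.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
For $g=1$, part (2) is Ramanujan's system. For $g=2,3$ we pull back $(f,E)$ by a local lift of $\tmap$ to $\Tf_V$ and apply Proposition \ref{free}. For $g\ge4$, Proposition \ref{bound} excludes positive integral weights. This proves (2).

The lower bound $N$ in (1) is Proposition \ref{field}. For $g\le2$ the systems just described are meromorphic on $\uhp_g$. For $g=3$ the field $K$ is the fixed field of $f\mapsto-f$ in $\C(f,E)$. If $f_1,\dots,f_{15}$ are the coefficients of $f$, then $K_0=\C(f_i/f_1,E_{jl}/f_1^2)$ is rational. So Proposition \ref{count} gives $21$ meromorphic functions.

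For $g=4$ and $g=5$ the universal principally polarized abelian variety is unirational, by Verra \cite{Ve} and by Farkas and Verra \cite{FV}. Its general point has no non-trivial automorphism. Hence some open subset of an affine space carries a family dominating $\mathcal A_g$. After shrinking the base, the family has an enhancement. Then the product of the base with $\GL_g\times\Sym_g$ dominates $\Tf$, so $\Tf$ is unirational. Propositions \ref{count} and \ref{bound} now give (1) for $g=4,5$, and (3).

For $g\ge6$ the variety $\mathcal A_g$ has non-negative Kodaira dimension, by \cite{DSS} for $g=6$ and by \cite{Mu} for $g\ge7$. So neither $\mathcal A_g$ nor $\Tf$ is unirational. By Proposition \ref{count} the minimum is $N+1$, and it is attained by meromorphic functions. \qed

\section{Final comments}
The systems of Proposition \ref{count} settle the number of functions, but they are not canonical, and we do not control their poles or their field of definition. For $g=4,5$ our $N$ functions are algebraic over $K$ and may be multivalued on $\uhp_g$. We do not prove that $N$ single valued functions suffice in these two genera. In the genus three system of Theorem \ref{main2}(2), the quartic is defined on $\uhp_3$ only up to sign. Its derivatives are cubic in $f$, apart from terms bilinear in $E$ and $f$, and we have not computed their coefficients.

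\end{document}
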